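\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert_{2}}

\title{A Simple Iterated Gaussian Mechanism for Differentially Private\\
Principal Component Analysis that Adapts to the Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of estimating the span of the top $k$ right-singular vectors of a matrix $A\in\R^{n\times d}$ under row-level $(\epsilon,\delta)$-differential privacy. Le, Nguyen, Ene and Nguyen recently proved that the error can be made to scale with the coherence of $A$. We give a short proof of their theorem through a different algorithm, which releases $A^\top A$ at most $O(\log n)$ times and shrinks the noise on the estimated subspace each time. Once the norms of the noise terms are bounded, the analysis is deterministic and consists of one perturbation lemma and one induction. It also gives more: two of the three gap requirements and both additive error terms disappear, and only the top $k$ left-singular vectors need to be incoherent.
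\end{abstract}

\section{Introduction}

Principal component analysis (PCA) summarizes a data matrix $A=U\Sigma V^\top\in\R^{n\times d}$ by the span of $V_k$, the matrix of its $k$ leading right-singular vectors. In the row-level model of differential privacy, each row belongs to one person and has Euclidean norm at most $1$, and the output must hide the replacement of any one row. The basic algorithm in this model is Analyze Gauss \citep{DTTZ14}, which adds Gaussian noise to $A^\top A$ and returns the leading eigenvectors. The sine of its largest principal angle with $V_k$ is $\widetilde O(\sqrt d/(\epsilon\Delta_k))$, where $\Delta_k:=\sigma_k^2-\sigma_{k+1}^2$.

One can do better when the entries of $U$ are small, that is, when $A$ has low coherence. This was first shown for weaker notions of privacy \citep{HR13,HP14}. For row-level privacy, it was shown by \citet{NEN26} when $k=1$ and by \citet{LNEN26} for every $k$. Write $\|U\|_\infty:=\max_{i,j}|U_{ij}|$. Theorem~1 of \citet{LNEN26} gives an $(\epsilon,\delta)$-differentially private algorithm that is told neither the coherence nor the spectrum and has the following guarantee. If
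\begin{equation}\label{eq:old-gap}
\Delta_k\ge\widetilde\Omega\left(\frac{\sqrt d}{\epsilon}+\Big(\frac{\sigma_k\sqrt k}{\epsilon}\Big)^{2/3}+\Big(\frac{k\sigma_k^2\|U\|_\infty}{\epsilon}\Big)^{2/3}\right),
\end{equation}
then with probability at least $1-\beta$ its output $\widehat X$ satisfies
\begin{equation}\label{eq:old-error}
\norm{(I-\widehat X\widehat X^\top)V_k}^2\le\Big(\frac{\beta\delta\epsilon}{n}\Big)^2+\widetilde O\left(\frac{dk\sigma_k^2\|U\|_\infty^2+1}{\epsilon^2\Delta_k^2}\right).
\end{equation}
Their algorithm is a preconditioned power method, and theirs is the only earlier proof of this result that we know.

In this work, we prove the theorem by repeating Analyze Gauss, with each release shaping the noise of the next. The full analysis takes about two pages. It relies only on Weyl's inequality, a tail bound for the norm of a Gaussian matrix, and composition of Gaussian mechanisms.

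\subsection{Our contributions}

Let $U_k$ consist of the first $k$ columns of $U$. We measure coherence by
\[
\mu:=\max_{i\in[n]}\norm{e_i^\top U_k},\qquad\text{which satisfies}\qquad \sqrt{k/n}\le\mu\le\sqrt k\,\|U\|_\infty .
\]
The lower bound holds because the squared row norms of $U_k$ sum to $k$. We prove the following.

\begin{thm}\label{thm:main}
Let $\epsilon,\delta,\beta\in(0,1)$, and let the rows of $A$ have norm at most $1$. Algorithm~\ref{alg:main} takes only $A,k,\epsilon,\delta,\beta$ as input and is $(\epsilon,\delta)$-differentially private. Let $\eta=\widetilde O(\sqrt d/\epsilon)$ be as defined in \eqref{eq:parameters}. If $\Delta_k\ge40\eta$, then with probability at least $1-\beta$ the output $\widehat X\in\R^{d\times k}$, which has orthonormal columns, satisfies
\[
\norm{(I-\widehat X\widehat X^\top)V_k}\le\frac{35\,\eta\,\sigma_k\,\mu}{\Delta_k}.
\]
In particular, the squared error is $\widetilde O\big(dk\sigma_k^2\|U\|_\infty^2/(\epsilon^2\Delta_k^2)\big)$.
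\end{thm}

The hypothesis is the first term of \eqref{eq:old-gap}, and the conclusion implies \eqref{eq:old-error}. Theorem~\ref{thm:main} therefore contains the main theorem of \citet{LNEN26}.

\begin{table}[t]
\centering
\caption{Rank-$k$ guarantees under row-level privacy, with poly-logarithmic factors omitted. The error is $\|(I-\widehat X\widehat X^\top)V_k\|_2^2$.}\label{tab:result}
\medskip
\begin{tabular}{lll}
\toprule
Algorithm & $\sin^2$-error & Required gap $\Delta_k$\\
\midrule
\citet{DTTZ14} & $d/(\epsilon^2\Delta_k^2)$ & $\sqrt d/\epsilon$\\[3pt]
\citet{LNEN26} & $(dk\sigma_k^2\|U\|_\infty^2+1)/(\epsilon^2\Delta_k^2)$ & all three terms of \eqref{eq:old-gap}\\[3pt]
Theorem~\ref{thm:main} & $d\sigma_k^2\mu^2/(\epsilon^2\Delta_k^2)$ & $\sqrt d/\epsilon$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with prior works}

Table~\ref{tab:result} lists the rank-$k$ bounds. Like \eqref{eq:old-gap} and \eqref{eq:old-error}, all comparisons are up to poly-logarithmic factors.

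\textbf{Comparison with the preconditioned power method.} Let $\kappa=\Delta_k/\sigma_k^2$. The method of \citet{LNEN26} runs for $\widetilde O(1/\kappa)$ iterations with a fixed clipping radius, and three parts of its analysis stem from this design.
\begin{enumerate}
\item The noise of the many iterations must be shown to cancel. This is done with a recurrence for a tangent matrix, a stopped martingale and a net argument.
\item The small radius must be valid for all rows from the first iteration on. This is done with a Lipschitz extension of the initialization map, a symmetry argument, Gaussian concentration and a two-parameter potential.
\item The radius and the number of iterations depend on the data. They are found by the private search of \citet{PS22}, using a specially smoothed score.
\end{enumerate}
Our proof needs none of these parts. The number of rounds is at most $\lceil\log_2n\rceil$ for every spectrum, and the radius is found by the same loop that reduces the error.

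\textbf{Comparison with Analyze Gauss.} Since $e_i^\top U_k=a_i^\top V_k\Sigma_k^{-1}$, where $a_i^\top$ is the $i$th row of $A$, we always have $\sigma_k\mu\le1$. Our bound is thus never worse than that of \citet{DTTZ14}, and it holds under the same gap condition.

\textbf{Comparison for $k=1$.} In this case $\mu$ is exactly the coherence parameter of \citet{NEN26}. Their gap condition has no $\sqrt d/\epsilon$ term, so we do not recover their theorem.

\subsection{Our approach and techniques}

Suppose that we have already released a noisy copy of $M:=A^\top A$, with top $k$ eigenvectors $X$ and corresponding diagonal matrix of eigenvalues $\Lambda$. Let $m$ be the subspace error of $X$ divided by $\sigma_k$.

\textbf{Filtering.} If the copy were exact, $\Lambda^{-1/2}X^\top a_i$ would be the $i$th row of $U_k$, and so would have norm at most $\mu$. This way of normalizing the rows is due to \citet{LNEN26}, and it is what keeps $\sigma_1$ out of the bound. For a noisy copy, the triangle inequality bounds the norm by $\sqrt2(\mu+m)$. We choose a radius $R$ and set aside the rows whose norm exceeds it.

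\textbf{Preconditioner.} Let $S=(I+R^{-2}X\Lambda^{-1}X^\top)^{-1/2}$. Every remaining row has $\|S^{-1}a_i\|_2^2\le2$, so we can run Analyze Gauss on the stretched rows $S^{-1}a_i$ and then undo the stretching. The resulting noise is $SWS$, where $W$ is the usual noise matrix, of norm at most $\eta$. This noise is small on the span of $X$. It has full size on the orthogonal complement, but $V_k$ meets that complement only through the current error. As a result, the next estimate has
\[
m_{\mathrm{next}}\le O(\eta/\Delta_k)\cdot(m+R+\mu).
\]
The contraction factor is $O(\eta/\Delta_k)$, a small constant, in place of the factor $1-\kappa$ of the power method.

\textbf{Private selection of the radius.} The row bound $\sqrt2(\mu+m)$ is too crude for starting at radius $R\approx\mu$, since the initial $m$ may be far larger than $\mu$. It is enough, however, if $R$ and $m$ shrink together. We halve $R$ in every round, and stop when a noisy count reports that rows are being set aside. The recurrence keeps $m$ below a small multiple of $R+\mu$, so this cannot happen until $R=O(\mu)$. By then the error has reached the claimed value.

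\section{Preliminaries}

\textbf{Notation.} We take $1\le k<d\le n$ (for $k=d$ there is nothing to estimate). The rows $a_1^\top,\dots,a_n^\top$ of $A$ have norm at most $1$. The thin singular value decomposition is $A=U\Sigma V^\top$, with singular values $\sigma_1\ge\dots\ge\sigma_d$, and $\Sigma_k=\diag(\sigma_1,\dots,\sigma_k)$. We write $\|\cdot\|_2$ for the Euclidean and spectral norms, and $\sym(G)=(G+G^\top)/2$. The symbols $\widetilde O$ and $\widetilde\Omega$ hide poly-logarithmic factors in $n,d,1/\epsilon,1/\delta,1/\beta$.

For a symmetric $d\times d$ matrix $H$, $\Top_k(H)$ denotes the pair $(X,\Lambda)$, where $\Lambda$ is the diagonal matrix of the $k$ largest eigenvalues of $H$ and $X$ has corresponding orthonormal eigenvectors as columns. Ties are broken by a fixed rule. For any $X\in\R^{d\times k}$ with orthonormal columns,
\begin{equation}\label{eq:symmetric}
\norm{(I-XX^\top)V_k}=\norm{X^\top(I-V_kV_k^\top)},
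\end{equation}
since the square of either side is $1-\sigma_{\min}^2(X^\top V_k)$.

\textbf{Differential privacy.} Two inputs are neighbors if one is obtained from the other by replacing a single row. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-differentially private if $\Pr[\mathcal A(A)\in\mathcal O]\le e^\epsilon\Pr[\mathcal A(A')\in\mathcal O]+\delta$ for all neighbors $A,A'$ and all measurable sets $\mathcal O$. The sensitivity of a function with values in a Euclidean space is the largest distance between its values on neighbors.

\section{Our Algorithm}

Algorithm~\ref{alg:main} uses a number of rounds $T$, a noise scale $\nu$, a bound $\eta$ on the noise, and radii $R_t$. None of them depends on the private data:
\begin{equation}\label{eq:parameters}
T=\lceil\log_2n\rceil,\quad
\nu=\frac9\epsilon\sqrt{(T+1)\log\frac e\delta},\quad
\eta=\nu\left(2\sqrt d+\sqrt{2\log\frac{3(T+1)}\beta}\right),\quad
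R_t=2^{-t}.
\end{equation}
The noise terms are $W^{(t)}=\nu\cdot\sym(G^{(t)})$ with $G^{(t)}\sim\N(0,1)^{d\times d}$ for $0\le t\le T$, and $z_t\sim\N(0,\nu^2)$ for $1\le t\le T$. They are all independent.

\begin{algorithm}[ht]
\caption{Iterated Gaussian Mechanism for PCA}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input}: matrix $A$ with rows $a_i^\top$, rank $k$, parameters $\epsilon,\delta,\beta$
\STATE $M^{(0)}=A^\top A+W^{(0)}$ and $(X^{(0)},\Lambda^{(0)})=\Top_k(M^{(0)})$
\FOR{$t=1,\dots,T$}
\STATE Write $(X,\Lambda)=(X^{(t-1)},\Lambda^{(t-1)})$; \textbf{if} $\Lambda$ is not positive definite, \textbf{return} $X$\label{line:definite}
\STATE $F_t=\{i\in[n]:\|\Lambda^{-1/2}X^\top a_i\|_2>R_t\}$
\STATE \textbf{if} $|F_t|+z_t>\eta$, \textbf{return} $X$\label{line:test}
\STATE $S_t=(I+R_t^{-2}X\Lambda^{-1}X^\top)^{-1/2}$
\STATE $M^{(t)}=\sum_{i\notin F_t}a_ia_i^\top+S_tW^{(t)}S_t$ and $(X^{(t)},\Lambda^{(t)})=\Top_k(M^{(t)})$
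\ENDFOR
\STATE \textbf{return} $X^{(T)}$
\end{algorithmic}
\end{algorithm}

Each round forms one Gram matrix and performs a constant number of $d\times d$ eigendecompositions and products. At the usual cost of $O(d^3)$ for an eigendecomposition, the running time is $O(nd^2\log n)$. The proof of Theorem~\ref{thm:main} is in Appendix~\ref{sec:analysis}; here is an outline.

\textbf{Privacy analysis.} The output is determined by at most $2T+1$ Gaussian releases, each of sensitivity at most $4$ (Lemma~\ref{lem:privacy}).

\textbf{Utility analysis.} We condition on every noise term having norm at most $\eta$, and use no other property of the noise. Lemma~\ref{lem:perturbation} describes the top eigenpairs of any matrix close to $M$. Lemma~\ref{lem:invariant} applies it inductively to bound the error of $X^{(t)}$ by $5\eta\sigma_k(R_t+\mu)/\Delta_k$. It then remains to check that the radius is $O(\mu)$ when the algorithm stops.

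\section{Related work}

\textbf{Coherence in private PCA.} \citet{HR13} and \citet{HP14} analyze noisy power methods under entry-level privacy. In a generalization of that model, \citet{dON25} obtain bounds that depend only on the coherence of the top $k$ singular vectors. Our $\mu^2$ is, up to normalization, the part of their parameter that concerns $U_k$. The work closest to ours is \citet{LNEN26}, from which we take the row normalization and the use of Analyze Gauss as a starting point. They also prove a matching lower bound for a range of parameters, which we do not revisit.

\textbf{Recursive private preconditioning.} Rescaling the data according to one noisy covariance estimate before computing the next is an idea of \citet{KLSU19}. It was developed by \citet{BDKU20} and \citet{KMSSU22} for Gaussian data, and by \citet{MS25} for fixed datasets that are well approximated by subsamples. These works aim at a multiplicative approximation of the entire covariance matrix. Our algorithm follows the same scheme but stretches only $k$ directions, so it needs no assumption on the small eigenvalues or their singular vectors. What we add is the choice of $S_t$ and the induction that ties the radius to the subspace error.

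\textbf{Private thresholds.} \citet{NEN26} filter rows at a privately chosen threshold inside the power method, and \citet{DLY22} choose a clipping threshold privately for covariance estimation. Removing points of large Mahalanobis norm is central to the estimators of \citet{BHS23} and \citet{DHK23}.

\textbf{Eigenspace perturbation.} Part (a) of Lemma~\ref{lem:perturbation} is the Sylvester-equation argument of \citet{DK70}, with the eigenvalues kept as weights in the manner of relative perturbation theory \citep{Li98}. We include its short proof.

\textbf{Statistical private PCA.} For independent samples, recent work includes \citet{DS26}, who also refine a private initial subspace, and \citet{EN26}. Their utility guarantees rest on distributional assumptions, whereas Theorem~\ref{thm:main} concerns a fixed matrix.

\section{AI use statement}

The algorithm, the proofs and the text of this paper were produced by an AI model.

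\begin{thebibliography}{99}
\small

\bibitem[Biswas et~al.(2020)]{BDKU20}
S.~Biswas, Y.~Dong, G.~Kamath, and J.~Ullman. CoinPress: Practical private mean and covariance estimation. In \emph{NeurIPS}, 2020.

\bibitem[Brown et~al.(2023)]{BHS23}
G.~Brown, S.~B. Hopkins, and A.~Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. In \emph{COLT}, 2023.

\bibitem[Bun and Steinke(2016)]{BS16}
M.~Bun and T.~Steinke. Concentrated differential privacy: Simplifications, extensions, and lower bounds. In \emph{TCC}, 2016.

\bibitem[Davidson and Szarek(2001)]{DS01}
K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, volume~1, 2001.

\bibitem[Davis and Kahan(1970)]{DK70}
C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.}, 7(1), 1970.

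\bibitem[Dong et~al.(2022)]{DLY22}
W.~Dong, Y.~Liang, and K.~Yi. Differentially private covariance revisited. In \emph{NeurIPS}, 2022.

\bibitem[d'Orsi and Novikov(2025)]{dON25}
T.~d'Orsi and G.~Novikov. Tight differentially private PCA via matrix coherence. arXiv:2510.26679, 2025.

\bibitem[Duchi et~al.(2023)]{DHK23}
J.~Duchi, S.~Haque, and R.~Kuditipudi. A fast algorithm for adaptive private mean estimation. arXiv:2301.07078, 2023.

\bibitem[D\"ungler and Sanyal(2026)]{DS26}
J.~D\"ungler and A.~Sanyal. Optimal rates for adaptive private $k$-PCA. arXiv:2611.12419, 2026.

\bibitem[Dwork et~al.(2014)]{DTTZ14}
C.~Dwork, K.~Talwar, A.~Thakurta, and L.~Zhang. Analyze Gauss: Optimal bounds for privacy-preserving principal component analysis. In \emph{STOC}, 2014.

\bibitem[Ene and Nguyen(2026)]{EN26}
A.~Ene and H.~L. Nguyen. Gap-free differentially private PCA for Gaussian data. arXiv:2609.31614, 2026.

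\bibitem[Hardt and Price(2014)]{HP14}
M.~Hardt and E.~Price. The noisy power method: A meta algorithm with applications. In \emph{NIPS}, 2014.

\bibitem[Hardt and Roth(2013)]{HR13}
M.~Hardt and A.~Roth. Beyond worst-case analysis in private singular vector computation. In \emph{STOC}, 2013.

\bibitem[Kamath et~al.(2019)]{KLSU19}
G.~Kamath, J.~Li, V.~Singhal, and J.~Ullman. Privately learning high-dimensional distributions. In \emph{COLT}, 2019.

\bibitem[Kamath et~al.(2022)]{KMSSU22}
G.~Kamath, A.~Mouzakis, V.~Singhal, T.~Steinke, and J.~Ullman. A private and computationally-efficient estimator for unbounded Gaussians. In \emph{COLT}, 2022.

\bibitem[Le et~al.(2026)]{LNEN26}
D.~V. Le, T.~D. Nguyen, A.~Ene, and H.~L. Nguyen. Differentially private preconditioned power iteration method for principal component analysis that adapts to the coherence. arXiv:2610.36691, 2026.

\bibitem[Li(1998)]{Li98}
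R.-C. Li. Relative perturbation theory: II. Eigenspace and singular subspace variations. \emph{SIAM J. Matrix Anal. Appl.}, 20(2), 1998.

\bibitem[Mahpud and Sheffet(2025)]{MS25}
B.~Mahpud and O.~Sheffet. A private approximation of the 2nd-moment matrix of any subsamplable input. In \emph{NeurIPS}, 2025.

\bibitem[Nguyen et~al.(2026)]{NEN26}
T.~D. Nguyen, A.~Ene, and H.~L. Nguyen. Adaptive power iteration method for differentially private PCA. arXiv:2602.11454, 2026.

\bibitem[Papernot and Steinke(2022)]{PS22}
N.~Papernot and T.~Steinke. Hyperparameter tuning with Renyi differential privacy. In \emph{ICLR}, 2022.

\end{thebibliography}

\appendix

\section{Main Tools}

We use three standard results. The first combines the Gaussian mechanism, adaptive composition, and the conversion from zero-concentrated to approximate differential privacy.

\begin{thm}[\citealp{BS16}]\label{thm:composition}
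Suppose that an algorithm answers a sequence of queries with values in Euclidean spaces, adding fresh $\N(0,\nu^2I)$ noise to each. The queries may depend on earlier answers. Suppose that the $j$th query has sensitivity at most $D_j$ for every value of the earlier answers, and that $\sum_jD_j^2/(2\nu^2)\le\rho$. Then every function of the answers is $\big(\rho+2\sqrt{\rho\log(1/\delta)},\,\delta\big)$-differentially private.
\end{thm}

\begin{thm}[{\citealp[Theorem II.13]{DS01}}]\label{thm:norm}
If $G\sim\N(0,1)^{d\times d}$ and $x\ge0$, then $\Pr[\norm G>2\sqrt d+x]\le e^{-x^2/2}$.
\end{thm}

\begin{thm}[Weyl's inequality]\label{thm:weyl}
For symmetric matrices $H$ and $N$ and every $j$, the $j$th largest eigenvalues of $H$ and $H+N$ differ by at most $\norm N$.
\end{thm}

\section{Algorithm Analysis}\label{sec:analysis}

\subsection{Privacy Analysis}

\begin{lem}\label{lem:privacy}
Algorithm~\ref{alg:main} is $(\epsilon,\delta)$-differentially private.
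\end{lem}

\begin{proof}
Give the symmetric matrices the Frobenius inner product. Since $\sym$ is the orthogonal projection onto this space, $W^{(t)}$ has distribution $\N(0,\nu^2I)$ in it. The algorithm uses the data only through $M^{(0)}$, the counts $|F_t|+z_t$, and the matrices
\[
S_t^{-1}M^{(t)}S_t^{-1}=\sum_{i\notin F_t}(S_t^{-1}a_i)(S_t^{-1}a_i)^\top+W^{(t)}.
\]
We view these as noisy answers to queries, and take all queries after the algorithm stops to be zero. The first query, $A^\top A$, has sensitivity at most $2$.

Now fix the answers given before round $t$. They determine $X$, $\Lambda$ and $S_t$. Whether $i\in F_t$ then depends on $a_i$ alone, so $|F_t|$ has sensitivity at most $1$. For $i\notin F_t$,
\[
\norm{S_t^{-1}a_i}^2=\norm{a_i}^2+R_t^{-2}\norm{\Lambda^{-1/2}X^\top a_i}^2\le2 .
\]
Each row thus contributes a matrix of Frobenius norm at most $2$, and the matrix query has sensitivity at most $4$.

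The squared sensitivities sum to at most $4+17T\le18(T+1)$. Theorem~\ref{thm:composition} applies with $\rho=9(T+1)/\nu^2=\epsilon^2/(9\log(e/\delta))$, and $\rho+2\sqrt{\rho\log(1/\delta)}\le\epsilon/9+2\epsilon/3<\epsilon$.
\end{proof}

\subsection{Utility Analysis}

Throughout this section we assume $\Delta_k\ge40\eta$, and we write
\[
M=A^\top A,\qquad Z=V_k\Sigma_k^{-1},\qquad q=\eta/\Delta_k\le1/40 .
\]
Since $AZ=U_k$, we have $Z^\top MZ=I$ and $\|a_i^\top Z\|_2\le\mu$ for every $i$. Since $\sigma_k^2\ge\Delta_k\ge\eta\ge1$, we also have $\norm Z=1/\sigma_k\le1$.

Let $\G$ be the event that $\|W^{(t)}\|_2\le\eta$ and $|z_t|\le\eta$ for all $t$. Put $x=\sqrt{2\log(3(T+1)/\beta)}$. By Theorem~\ref{thm:norm} and $\|\sym(G)\|_2\le\norm G$, each of the $T+1$ matrix bounds fails with probability at most $e^{-x^2/2}$. Each of the $T$ scalar bounds fails with probability at most $2e^{-x^2/2}$, because $\eta\ge\nu x$. Hence $\Pr[\G]\ge1-\beta$. The rest of the argument is deterministic.

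\paragraph{Perturbation bounds.} The following lemma bounds the three quantities that matter in a round: the error, the normalized length of a row, and the part of the next noise matrix that acts on $V_k$.

\begin{lem}\label{lem:perturbation}
Let $N$ be symmetric with $\norm N\le\Delta_k/2$. Let $(X,\Lambda)=\Top_k(M+N)$ and $m=\|(I-XX^\top)V_k\|_2/\sigma_k$. Then $\Lambda\succeq(\sigma_k^2/2)I$, and the following hold.
\begin{enumerate}
\item[(a)] $m\le2\norm{NZ}/\Delta_k$.
\item[(b)] $\norm{\Lambda^{-1/2}X^\top a_i}\le\sqrt2\,(\mu+m)$ for every $i$.
\item[(c)] For $R>0$, the matrix $S=(I+R^{-2}X\Lambda^{-1}X^\top)^{-1/2}$ has $\norm S\le1$ and $\norm{SZ}\le m+\sqrt2R$.
\end{enumerate}
\end{lem}

\begin{proof}
Complete the eigendecomposition as $M+N=X\Lambda X^\top+X_\perp\Lambda_\perp X_\perp^\top$. By Weyl's inequality and $\Delta_k\le\sigma_k^2$,
\[
\Lambda\succeq\frac{\sigma_k^2}2I,\qquad\Lambda_\perp\succeq-\frac{\Delta_k}2I,\qquad\norm{\Lambda_\perp}\le\sigma_{k+1}^2+\frac{\Delta_k}2=\sigma_k^2-\frac{\Delta_k}2 .
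\]

(a) Let $Y=X_\perp^\top V_k$, so that $\norm Y=\sigma_km$. We have $\Lambda_\perp Y=X_\perp^\top(M+N)V_k=Y\Sigma_k^2+X_\perp^\top NV_k$. Multiplying on the right by $\Sigma_k^{-2}$ gives $Y=\Lambda_\perp Y\Sigma_k^{-2}-X_\perp^\top NZ\Sigma_k^{-1}$. Therefore
\[
\norm Y\le\Big(1-\frac{\Delta_k}{2\sigma_k^2}\Big)\norm Y+\frac{\norm{NZ}}{\sigma_k},
\]
which rearranges to (a).

(b) Let $K=\Lambda^{-1/2}X^\top V_k\Sigma_k$. Since $V_k\Sigma_k^2V_k^\top\preceq M$ and $X^\top MX=\Lambda-X^\top NX$,
\[
KK^\top\preceq\Lambda^{-1/2}(\Lambda-X^\top NX)\Lambda^{-1/2}\preceq\Big(1+\frac{2\norm N}{\sigma_k^2}\Big)I\preceq2I .
\]
Writing $a_i=V_k\Sigma_kU_k^\top e_i+(I-V_kV_k^\top)a_i$ and using \eqref{eq:symmetric} and $\norm{a_i}\le1$, we get
\[
\norm{\Lambda^{-1/2}X^\top a_i}\le\norm K\,\mu+\norm{\Lambda^{-1/2}}\,\sigma_km\le\sqrt2\,\mu+\sqrt2\,m .
\]

(c) The matrix $S^2$ is the identity on the span of $X_\perp$. The $j$th column of $X$ is an eigenvector of $S^2$ with eigenvalue $(1+R^{-2}\Lambda_{jj}^{-1})^{-1}\le\min\{1,R^2\Lambda_{jj}\}$. Hence $\norm S\le1$ and
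\[
S^2\preceq(I-XX^\top)+R^2X\Lambda X^\top .
\]
Moreover, $X\Lambda X^\top=M+N-X_\perp\Lambda_\perp X_\perp^\top\preceq M+\Delta_kI$. Using $\|(I-XX^\top)Z\|_2\le m$ and $Z^\top MZ=I$, we conclude that
\[
\norm{SZ}^2=\norm{Z^\top S^2Z}\le m^2+R^2\Big(1+\frac{\Delta_k}{\sigma_k^2}\Big)\le m^2+2R^2 .\qedhere
\]
\end{proof}

\paragraph{Main recurrence.} For every $t$ such that the algorithm computes $M^{(t)}$, let
\[
N^{(t)}=M^{(t)}-M,\qquad m_t=\norm{(I-X^{(t)}X^{(t)\top})V_k}/\sigma_k .
\]

\begin{lem}\label{lem:invariant}
On the event $\G$, for every $t$ such that $M^{(t)}$ is computed,
\[
\norm{N^{(t)}}\le3\eta\le\Delta_k/2\qquad\text{and}\qquad m_t\le5q\,(R_t+\mu).
\]
\end{lem}

\begin{proof}
We use induction on $t$. For $t=0$ we have $\|N^{(0)}\|_2=\|W^{(0)}\|_2\le\eta$. Lemma~\ref{lem:perturbation}(a) gives $m_0\le2q\norm Z\le2q$, which suffices because $R_0=1$.

Let $t\ge1$. Since $R_{t-1}=2R_t$ and $5q\le1/8$, the bound for $t-1$ implies
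\begin{equation}\label{eq:previous}
m_{t-1}\le(R_t+\mu)/4 .
\end{equation}
If $M^{(t)}$ is computed, then the algorithm did not return in line~\ref{line:test}, so $|F_t|\le\eta-z_t\le2\eta$. We have
\[
N^{(t)}=S_tW^{(t)}S_t-\sum_{i\in F_t}a_ia_i^\top .
\]
Lemma~\ref{lem:perturbation}(c), applied to $N^{(t-1)}$, gives $\norm{S_t}\le1$ and $\norm{S_tZ}\le m_{t-1}+\sqrt2R_t$. It follows that $\|N^{(t)}\|_2\le\eta+|F_t|\le3\eta$ and
\[
\norm{N^{(t)}Z}\le\eta\norm{S_tZ}+|F_t|\,\mu\le\eta\,\big(m_{t-1}+\sqrt2R_t+2\mu\big).
\]
Lemma~\ref{lem:perturbation}(a), applied to $N^{(t)}$, and \eqref{eq:previous} now yield
\[
m_t\le2q\,\big(m_{t-1}+\sqrt2R_t+2\mu\big)\le2q\cdot\frac94\,(R_t+\mu)\le5q\,(R_t+\mu).\qedhere
\]
\end{proof}

\paragraph{Convergence analysis.} It remains to bound the radius at the moment the algorithm stops.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Lemma~\ref{lem:privacy}. For utility, assume that $\G$ holds. By Lemmas~\ref{lem:invariant} and~\ref{lem:perturbation}, every $\Lambda^{(t)}$ is positive definite, so the algorithm never returns in line~\ref{line:definite}.

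Suppose that it returns $X^{(t-1)}$ in line~\ref{line:test} of round $t$. Then $|F_t|>\eta-z_t\ge0$, so $F_t$ contains some index $i$. Lemma~\ref{lem:invariant} applies to $t-1$, so \eqref{eq:previous} holds. Lemma~\ref{lem:perturbation}(b) for the row $a_i$ then gives
\[
R_t<\sqrt2\,(\mu+m_{t-1})\le\frac32\Big(\mu+\frac{R_t+\mu}4\Big)=\frac{15}8\mu+\frac38R_t .
\]
Thus $R_t<3\mu$, and $m_{t-1}\le5q\,(2R_t+\mu)\le35q\mu$.

Otherwise the algorithm returns $X^{(T)}$. Here $R_T\le1/n\le\mu$, so $m_T\le10q\mu$.

In both cases, $\|(I-\widehat X\widehat X^\top)V_k\|_2\le35q\mu\sigma_k=35\eta\sigma_k\mu/\Delta_k$. The last assertion of the theorem follows from $\eta=\widetilde O(\sqrt d/\epsilon)$ and $\mu^2\le k\|U\|_\infty^2$.
\end{proof}

\end{document}
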